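\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\catt}{\mathsf{CaTT}}
\newcommand{\dtt}{\mathsf{CaTT}^{\Sigma\Pi}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\src}{src}
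\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Dependent Sums and Products\\for Weak $\omega$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The type theory $\catt$ of Finster and Mimram describes a single weak $\omega$-category. They asked whether dependent sums and products can be added to it, with a view to a theory in which types behave as categories. We show that they can. We extend Martin-L\"of type theory with globes and coherences, so that every type is a weak $\omega$-category, every function is a functor, and the cells of sums and products are computed componentwise. We prove that this extension is conservative over $\catt$, and that it has a model in which every weak $\omega$-category is equivalent to a type. A second model contains all $(\infty,\infty)$-categories, with function types interpreted as functor categories. Weakness is essential: in a topos model where composition is strictly associative or strictly unital, every arrow can be reversed.
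\end{abstract}

\section{Introduction}
\subsection{Types as categories}
In homotopy type theory every type is a weak $\omega$-groupoid, every function respects this structure, and dependent sums and products can be formed without restriction. One would like a theory with the same features in which cells need not be invertible. Finster and Mimram~\cite{fm} isolated the coherences that such a theory should contain. Their system, now called $\catt$, has one base type and its iterated arrow types, and their paper ends with the question of whether $\Sigma$- and $\Pi$-types can reasonably be added.

Much has been learned about $\catt$ since then. Its models are the weak $\omega$-categories of Grothendieck and Maltsiniotis~\cite{bfm,maltsiniotis}, and its syntax has been recast in terms of computads~\cite{computads}. It has been extended with strict units and associativity~\cite{su,sua}, and with a type of invertibility structures~\cite{icatt}. All these systems still describe one $\omega$-category at a time.

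There is a well-known obstacle to going further: categories do not form a locally cartesian closed category. Directed type theories usually respond in one of two ways. Some keep track of variance and restrict the type formers accordingly~\cite{lh,north}. Others keep all the type formers, but regard only certain types as categories. This is the approach of Riehl and Shulman~\cite{rs}, developed further in~\cite{gwb,crs}. In the second approach an arrow is a map out of an interval, and a theorem of Lumsdaine~\cite{lumsdaine} explains why some restriction is expected. If an interval in a topos makes every object into a strict category, then all these categories are groupoids. The classical example with weak composition, given by topological disks~\cite{grothendieck,batanin}, also produces only groupoids. One can obtain strict composition of arrows in every type by allowing paths of variable length~\cite{op}, but arrows are then no longer maps out of a fixed shape.

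\subsection{A conservative extension}
We show that this obstacle disappears for fully weak $\omega$-categories. The theory we study, $\dtt$, is extensional Martin-L\"of type theory with a type~$\DD_n$ for each globe. An $n$-cell of a type~$X$ is a function $\DD_n\to X$. The coherences of $\catt$ are available in every type, and every function preserves them. There are no variance annotations and no fibrancy conditions. The \emph{pointed} variant $\dtt_1$ also assumes that $\DD_0$ is the unit type, so that the objects of a type are its elements.

Our first result is that $\dtt$ has a model in which every weak $\omega$-category is equivalent to a type (Theorem~\ref{thm:real}). It follows that the theory is conservative over $\catt$ (Theorem~\ref{thm:cons}): sums, products and universes neither inhabit a new type of $\catt$ nor identify two of its terms. The pointed theory forces one family of equations, about coherences applied to the identities of an object. It is conservative over $\catt$ with these equations added.

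Conservativity does not show that the new types mean what they should. Our second result is a model of the pointed theory which contains all $(\infty,\infty)$-categories in the sense of Rezk (Theorem~\ref{thm:cell}). There, sums are total categories, products are categories of sections, and function types are functor categories, up to equivalence of weak $\omega$-categories.

Both models rest on the fact that $\catt$ has operations but no equations between them. We can therefore take each globe to be the \emph{product} of the shapes it must map to, and let the operations be the projections. This would fail for the semistrict variants of $\catt$, and we prove that their equations force every arrow to be reversible in any topos model (Proposition~\ref{prop:collapse}).

The theory has limits. It has no directed analogue of the eliminator for identity types, and arbitrary families have no transport. Moreover, the higher cells of a type are given by higher globes rather than by iterating a single interval. We show that this last feature cannot be avoided (Remark~\ref{rem:iterate}).

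\subsection{Plan of the paper}
We first introduce the type theory and its models (Section~\ref{sec:tt}). We then prove conservativity (Section~\ref{sec:cons}), construct the model containing $(\infty,\infty)$-categories (Section~\ref{sec:cell}), and conclude (Section~\ref{sec:concl}). The metatheory is classical set theory with Grothendieck universes.

\section{A type theory with globes}
\label{sec:tt}
In this section we fix the syntax and describe the cells of sums and products. We also show that two natural strengthenings of the theory destroy directedness.

\subsection{Weak $\omega$-categories}
We use $\catt$ as presented in~\cite{fm,bfm} and recall what we need. Write $[n]$ for the \emph{$n$-disk}, the globular set generated by one $n$-cell. A \emph{pasting scheme}~$\theta$ is a globular set obtained from a non-empty finite sequence of disks by gluing an iterated target of each disk to an iterated source of the next.

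The rules of $\catt$ determine a countable set of \emph{coherences}, a word which covers compositions and identities as well. A coherence~$c$ has a dimension $n\geq1$ and an \emph{arity}~$\theta_c$, which is a pasting scheme of dimension at most~$n$. It also has a source $\src c$ and a target $\tgt c$, which are parallel terms of dimension $n-1$ over~$\theta_c$. A \emph{term} over~$\theta$ is either a cell of~$\theta$ or an expression $c[\sigma]$. Here $\sigma$ is a \emph{substitution} from $\theta_c$ to~$\theta$, that is, a morphism of globular sets from $\theta_c$ to the terms over~$\theta$. We write $\sigma_a$ for its value at a cell~$a$. A term of dimension~$m$ involves only coherences of dimension at most~$m$.

\begin{definition}
A \emph{weak $\omega$-category} is a globular set~$C$ with an $n$-cell
\[
c[\sigma]:(\src c)[\sigma]\to(\tgt c)[\sigma]
\]
for every coherence~$c$ of dimension~$n$ and every \emph{labelling}, i.e.\ morphism of globular sets, $\sigma:\theta_c\to C$. Morphisms preserve these operations strictly.
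\end{definition}

These are the models of $\catt$~\cite{bfm,computads}. In particular, the terms in a context~$\Gamma$ form a weak $\omega$-category $F(\Gamma)$. Every strict $\omega$-category is a weak one: each coherence has a composite in the free strict $\omega$-category on its arity~\cite{maltsiniotis,ara}. The only coherences we use by name are the identities~$1_u$, the binary composites $u*v$ in diagrammatic order, and the unitors in both directions.

\begin{definition}
A morphism $q:G\to C$ is a \emph{trivial fibration} if it is surjective on objects and, for all parallel cells $u,v$ of~$G$, every cell $qu\to qv$ is the image of a cell $u\to v$. Two weak $\omega$-categories are \emph{equivalent} if they are joined by a span of trivial fibrations.
\end{definition}

\noindent
Trivial fibrations are in particular $\omega$-weak equivalences in the sense of~\cite{fhm}.

\subsection{Typing rules}
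We start from extensional Martin-L\"of type theory, with a unit type, dependent sums and products, equality types, natural numbers and universes. The theory $\dtt$ adds the following rules.

\subsubsection{Rules for globes}
For each $n$ there is a closed type $\DD_n$, and there are functions $s,t:\DD_n\to\DD_{n+1}$ with
\[
s\circ s=t\circ s\qquad\qquad s\circ t=t\circ t.
\]
An \emph{$n$-cell} of a type $X$ is a term $p:\DD_n\to X$. For $n>0$, its source is $p\circ s$ and its target is $p\circ t$. For a pasting scheme~$\theta$, we write $X(\theta)$ for the type of labellings of $\theta$ by cells of~$X$. It is a finite iterated sum of function types and equality types.

\subsubsection{Rules for coherences}
For each coherence $c$ of dimension~$n$ we have
\[
\frac{\Delta\vdash X\ \mathrm{type}\qquad\Delta\vdash\sigma:X(\theta_c)}
{\Delta\vdash c[\sigma]:\DD_n\to X}
\]
with $c[\sigma]\circ s=(\src c)[\sigma]$ and $c[\sigma]\circ t=(\tgt c)[\sigma]$.

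\subsubsection{Rule for functoriality}
\[
\frac{\Delta\vdash f:X\to Y\qquad\Delta\vdash\sigma:X(\theta_c)}
{\Delta\vdash f\circ c[\sigma]=c[f\circ\sigma]}
\]

\medskip
Thus every type is a weak $\omega$-category and every function is a morphism. For any type~$X$ there is a translation $(-)_X$ of $\catt$ into this theory. The base type is sent to $\DD_0\to X$. The type of $n$-cells from $u$ to~$v$ is sent to
\[
\textstyle\sum_{p:\DD_n\to X}(p\circ s=u_X)\times(p\circ t=v_X),
\]
which is an extension type in the style of~\cite{rs}. Coherences are sent to coherences.

The \emph{pointed} theory $\dtt_1$ has the further axiom that $\DD_0\to1$ is an isomorphism. In this theory, functoriality for a map $x:1\to X$ shows that a coherence applied to constant cells at~$x$ is again constant at~$x$. In particular, the constant cells are the iterated identities of~$x$.

\begin{definition}
A weak $\omega$-category is \emph{unital on objects} if, for every object~$x$, each coherence sends the labelling by iterated identities of~$x$ to an iterated identity of~$x$. We write $\catt_1$ for the theory with the coherences of $\catt$ and these equations.
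\end{definition}

\noindent
For instance $1_x*1_x=1_x$ holds in $\catt_1$, whereas $f*1_y=f$ is not imposed.

\subsection{Sums and products}
No further rules are needed to compute the $\omega$-category of a compound type.

A cell of $\sum_{x:X}Y(x)$ is a pair of a cell $p$ of~$X$ and a \emph{dependent cell} over it, that is, a term of type $\prod_{i:\DD_n}Y(p\,i)$. By functoriality for the first projection, dependent cells compose over the composite of the cells below them. In $X\times Y$, all coherences are computed componentwise.

A cell of $\prod_{x:X}Y(x)$ is a family of cells of the types~$Y(x)$. By functoriality for evaluation at~$x$, its coherences are computed pointwise. In particular, a $1$-cell of $X\to Y$ is simply a family of $1$-cells of~$Y$. Such a family is automatically natural, by the following lemma.

\begin{lemma}
\label{lem:square}
In the pointed theory, write $0$ and $1$ for the endpoints of $\DD_1$. For every $h:\DD_1\times\DD_1\to X$, there are $2$-cells in both directions between
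\[
h(-,0)*h(1,-)\qquad\text{and}\qquad h(0,-)*h(-,1).
\]
\end{lemma}
\begin{proof}
The identity function of $\DD_1$ is a $1$-cell $e:0\to1$. The two composites are the images under $h$ of the $1$-cells $(e*1_1,\,1_0*e)$ and $(1_0*e,\,e*1_1)$ of $\DD_1\times\DD_1$. The unitors give $2$-cells in both directions in each component. Pair them and apply~$h$.
\end{proof}

\begin{example}
Let $\alpha:f\to g$ be a $1$-cell of $X\to Y$ and let $p:x\to y$ be a $1$-cell of~$X$. The lemma, applied to $h(i,j)=\alpha\,j\,(p\,i)$, gives the naturality cell from $(f\circ p)*\alpha_y$ to $\alpha_x*(g\circ p)$.
\end{example}

\begin{remark}
\label{rem:iterate}
The $1$-cells from $x$ to $y$ form a type, which has $1$-cells of its own. By Lemma~\ref{lem:square} and the unitors, a $1$-cell from $f$ to~$g$ in this type yields $2$-cells $f\to g$ and $g\to f$ in~$X$. If all $2$-cells arose in this way, as they do for iterated path types, then every $2$-cell could be reversed. This is why the higher globes are primitive.
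\end{remark}

\subsection{Models}
Let $D$ be a coglobular object in a category. For a finite globular set~$\theta$, write $D(\theta)$ for the corresponding colimit of the objects~$D_n$, and $\iota_a:D_{\dim a}\to D(\theta)$ for the map given by a cell~$a$. Put
\[
\partial D_0=\emptyset,\qquad\partial D_{n+1}=D_n\sqcup_{\partial D_n}D_n.
\]
A map out of $\partial D_{n+1}$ is a parallel pair of maps out of~$D_n$.

\begin{definition}
A \emph{cocategory} is a coglobular object~$D$ with, for each coherence $c$ of dimension~$n$, a map $c:D_n\to D(\theta_c)$ whose two faces are the realizations of $\src c$ and $\tgt c$. It is \emph{pointed} if $D_0$ is terminal.
\end{definition}

\noindent
Realizations are defined by recursion. A cell~$a$ is realized by~$\iota_a$, a substitution by the map glued from the realizations of its values, and a term $c[\sigma]$ by $\sigma\circ c$. We use the same letter for a term and its realization. For every object~$X$, the sets $\Hom(D_n,X)$ form a weak $\omega$-category $N_D(X)$, with $c[\sigma]=\sigma\circ c$.

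\begin{proposition}
\label{prop:sound}
A Grothendieck topos~$\cE$ with a cocategory~$D$ is a model of $\dtt$, and of $\dtt_1$ if $D$ is pointed. The closed cells of a closed type~$X$ form the weak $\omega$-category $N_D(X)$.
\end{proposition}
\begin{proof}
The topos is a model of extensional type theory with universes~\cite{hofmann,gss}. Interpret $\DD_n$ by~$D_n$. Since $\Delta\times-$ preserves colimits, a term $\Delta\vdash\sigma:X(\theta_c)$ is a map $\Delta\times D(\theta_c)\to X$ over~$\Delta$. Interpret $c[\sigma]$ by its composite with $\Delta\times c$. This has the required faces, and it commutes with substitution and with postcomposition.
\end{proof}

The next statement is a variant of Lumsdaine's theorem~\cite{lumsdaine}. It shows that a single semistrict equation is enough to make arrows reversible.

\begin{proposition}
\label{prop:collapse}
Let $D$ be a cocategory in a topos. Suppose that in $N_D(D_1)$ the composition of $1$-cells is strictly associative, or strictly unital on the right. Then there is a map $D_1\to D_1$ exchanging $s$ and~$t$. Hence every $1$-cell $x\to y$ of every type yields a $1$-cell $y\to x$.
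\end{proposition}
\begin{proof}
We argue in the internal logic. Let $c:D_1\to D_1\sqcup_{D_0}D_1$ and $r:D_1\to D_0$ be the maps for composition and identity. The maps $s,t$ are split by~$r$, so the target of $c$ is the union of two copies of~$D_1$ meeting in~$D_0$. Let $L$ and $R$ be their preimages. Then $D_1=L\cup R$, the map $s$ lands in~$L$, and $t$ lands in~$R$.

Suppose that $i\in L\cap R$, so that $c(i)$ is a point $d$ of the middle copy of~$D_0$. We claim that $sd=td$. Let $e$ be the identity map of~$D_1$, seen as a $1$-cell $s\to t$. At~$i$, the cell $(1_s*e)*1_t$ takes the value $td$ and the cell $1_s*(e*1_t)$ takes the value~$sd$. This settles the associative case. If instead $e*1_t=e$, evaluation at $i$ gives $i=td$. So $c(i)$ is both the point $td$ and the point $sd$ of the second copy, and the claim follows.

Put $r'=[r,r]\circ c$, so that $r'(i)=d$ above. By the claim, $t\circ r'$ on~$L$ and $s\circ r'$ on~$R$ agree on $L\cap R$. They glue to the required map.
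\end{proof}

\section{Conservativity}
\label{sec:cons}
The difficulty in building a model is that colimits in a topos are stable under pullback. The preimages of the cells of $D(\theta_c)$ cut $D_n$ into pieces, and maps defined on these pieces can be reassembled into new cells. We construct a cocategory for which reassembling produces nothing new.

Throughout this section, $D_0$ is a set with one or two elements. The first case serves for the pointed theory and the second for the general one.

\subsection{A cocategory of sets}
\begin{lemma}
\label{lem:set}
There is a cocategory $D$ in sets, with the given~$D_0$, which has the following properties for all $n\geq1$. The map $\partial D_n\to D_n$ is injective. The inclusion of $\partial D_n$ in $E_n=\partial D_n\sqcup\{\ast\}$ extends to a map $e:D_n\to E_n$. Together with the coherences, $e$ gives a bijection
\begin{equation}
\label{eq:product}
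D_n\;\cong\;E_n\times\prod_{\dim c=n}D(\theta_c).
\end{equation}
\end{lemma}
\begin{proof}
We proceed by induction on~$n$, keeping all sets of cardinality at most $2^{\aleph_0}$. Obtain $D_n$ from $\partial D_n$ by adding $2^{\aleph_0}$ points. The right-hand side $P$ of~\eqref{eq:product} is then defined, because $\dim\theta_c\leq n$. The realizations of $\src c$ and $\tgt c$ involve only coherences of lower dimension, so they are defined too. With the inclusion into~$E_n$, they give an injection $\partial D_n\to P$.

There are countably many factors $D(\theta_c)$. All are non-empty and of cardinality at most $2^{\aleph_0}$, and this bound is attained for the binary composite. So $P$ has cardinality $2^{\aleph_0}$. The same holds for the complement of the image of $\partial D_n$, which contains all points with first coordinate~$\ast$. We can therefore extend the injection to a bijection $D_n\to P$. Its components define $e$ and the maps~$c$.
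\end{proof}

The bijection~\eqref{eq:product} is in the spirit of the J\'onsson--Tarski algebras~\cite{jt}. We call its components the \emph{coordinates} of~$D_n$. They are surjective, and a non-constant function on $D_n$ factors through at most one of them.

\begin{example}
For the topological interval, the image of a point under binary composition determines its image under ternary composition. In our~$D_1$, the two can be prescribed independently.
\end{example}

\subsection{Cells as functions}
Fix a weak $\omega$-category~$C$. If $D_0$ is a singleton, assume that $C$ is unital on objects. Put
\[
S=(C_0\times D_0)\sqcup\coprod_{n\geq1}C_n.
\]
We construct a sub-$\omega$-category $G$ of $N_D(S)$ and a morphism $q:G\to C$, by induction on dimension.

The set $G_0$ consists of the functions $d\mapsto(x,d)$ for $x\in C_0$, and $q$ sends this function to~$x$. For $n\geq1$, consider a parallel pair $u,v\in G_{n-1}$ and a cell $z:qu\to qv$ of~$C$. They define a function $E_n\to S$, given by $u,v$ on $\partial D_n$ and by $z$ at~$\ast$. We call its composite with~$e$ a \emph{generator}. Let $G_n$ be the least set which contains the generators, and contains $\sigma\circ c$ whenever $c$ has dimension~$n$ and $\sigma:D(\theta_c)\to S$ is a function with all $\sigma\circ\iota_a$ in~$G$. The faces of elements of $G_n$ lie in~$G_{n-1}$.

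Every element of $G_n$ factors through one coordinate. Generators are not constant, because the elements of $G_{n-1}$ take no values in~$C_n$. A constant element of $G_n$ has constant faces in~$G_0$, so it can exist only when $D_0$ is a singleton. In that case the constant elements of $G_n$ are exactly the iterated identities of the objects.

We define $q(g)$ by recursion on the stage at which $g$ enters~$G_n$:
\begin{itemize}
\item a generator determines its cell~$z$, and we put $q(g)=z$;
\item any other non-constant $g$ is $\sigma\circ c$ for a unique $c$ and~$\sigma$, and we put $q(g)=c[q\sigma]$;
\item if $g$ is constant at an object~$x$, then $q(g)$ is the iterated identity of~$x$.
\end{itemize}
In each case $q$ commutes with faces, since it is a morphism in lower dimensions. In particular, $q\sigma$ in the second case is a labelling.

\begin{lemma}
\label{lem:G}
The map $q:G\to C$ is a morphism and a trivial fibration.
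\end{lemma}
\begin{proof}
We need $q(\sigma\circ c)=c[q\sigma]$. This is the definition unless $\sigma\circ c$ is constant. In that case $\sigma$ is constant, because $c$ is surjective, and the equation holds since $C$ is unital on objects. The map $q$ is bijective on objects, and the generators provide the lifts of all other cells.
\end{proof}

\subsection{A gluing lemma}
A cover of a set by non-empty subsets is \emph{connected} if any two members are joined by a finite chain of members in which consecutive ones meet.

\begin{lemma}
\label{lem:unary}
Let $(Y_j)$ be non-empty sets with connected covers~$\cV_j$, where $\cV_j=\{Y_j\}$ for all but finitely many~$j$. Let $\varphi$ be a function on $\prod_jY_j$. Suppose that on each box $\prod_jV_j$, with $V_j\in\cV_j$, it factors through one coordinate. Then $\varphi$ factors through one coordinate.
\end{lemma}
\begin{proof}
Say that a box has \emph{type~$j$} if $\varphi$ restricts on it to a non-constant function of the $j$-th coordinate. A box has at most one type, and $\varphi$ is constant on a box with no type.

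Let $B$ have type~$j$, with $j$-th factor~$V_j$. Let $B'$ be a box with the same $j$-th factor which meets~$B$. Then $B\cap B'$ contains two points which differ only in the $j$-th coordinate and have different values. So $B'$ also has type~$j$, with the same function on~$V_j$. By connectedness, this holds for every box with $j$-th factor~$V_j$.

If another box had type $i\neq j$ and $i$-th factor~$V_i$, then a box with both factors $V_i$ and $V_j$ would have two types. So at most one type~$j$ occurs; if none does, choose any~$j$. For each $V\in\cV_j$, either all the boxes with $j$-th factor $V$ have type~$j$ with the same function, or $\varphi$ is constant on each of them. In the second case the constants agree, by connectedness. In both cases $\varphi$ depends only on the $j$-th coordinate over~$V$.
\end{proof}

\begin{definition}
The \emph{box covers} of the sets $D_n$ are defined inductively. Choose a finite set $K$ of coherences of dimension~$n$. For each $c\in K$ and each cell $a$ of~$\theta_c$, choose a box cover of $D_{\dim a}$. Let $\cV_c$ be the cover of $D(\theta_c)$ by the images of their members under the maps~$\iota_a$. Then the sets
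\[
\textstyle\bigcap_{c\in K}c^{-1}(V_c),\qquad V_c\in\cV_c,
\]
form a box cover of~$D_n$. The case $K=\emptyset$ gives $\{D_n\}$.
\end{definition}

\noindent
By~\eqref{eq:product}, the members of a box cover are non-empty boxes.

\begin{lemma}
\label{lem:refine}
Given finitely many terms $f_i:D_n\to D(\theta_i)$, there is a box cover of~$D_n$ such that each $f_i$ sends each member into the image of a single cell of~$\theta_i$.
\end{lemma}
\begin{proof}
Two box covers have a common refinement which is a box cover: take the union of the two sets~$K$, and refine recursively for the coherences they share. So it suffices to treat one term. For a cell of~$\theta_i$, take $\{D_n\}$. For $c[\sigma]$, take $K=\{c\}$ and the covers obtained by induction for the terms~$\sigma_a$.
\end{proof}

\begin{proposition}
\label{prop:glue}
Let $\cU$ be a box cover of~$D_n$.
\begin{enumerate}
\item The cover $\cU$ is connected.
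\item Each member contains the image of a map $v:D_0\to D_n$ such that $g\circ v\in G_0$ for all $g\in G_n$.
\item If $\varphi:D_n\to S$ agrees on each member with some element of~$G_n$, then $\varphi\in G_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the construction of~$\cU$. The case $n=0$ is trivial.

1) The cover of each cell of $\theta_c$ is connected. Every cell lies in one of the disks of~$\theta_c$, and consecutive disks meet. So $\cV_c$ is connected. A finite product of connected covers is connected.

2) We specify the coordinates of~$v$. For $c\in K$, the induction hypothesis gives a map $v_c:D_0\to V_c$ such that $\sigma\circ v_c\in G_0$ for every labelling $\sigma$ in~$G$. For the other coherences, take the inclusion of a $0$-cell of~$\theta_c$. For the coordinate~$e$, take the inclusion of a $0$-cell in $\partial D_n$. Every $g\in G_n$ is a generator or of the form $\sigma\circ c$, so $g\circ v\in G_0$.

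3) We first note a consequence of~2). Suppose that $\varphi$ is constant on some member. Then $G_0$ contains a constant function with the same value. Hence $G$ contains the constant functions with this value in all dimensions.

This settles the case where $\varphi$ is constant. Otherwise, Lemma~\ref{lem:unary} shows that $\varphi$ is a non-constant function of a single coordinate.

Suppose that this coordinate is not in~$K$. Choose a member~$U$ and some $g\in G_n$ which agrees with $\varphi$ on~$U$. The coordinate is unrestricted on~$U$. So $g$ must factor through the same coordinate, and $g=\varphi$.

Now suppose that $\varphi=\tau\circ c$ with $c\in K$. Let $V\in\cV_c$. Choose a member $U$ whose factor at $c$ is~$V$, and some $g\in G_n$ which agrees with $\varphi$ on~$U$. If $g=\sigma\circ c$ for a labelling $\sigma$ in~$G$, then $\tau=\sigma$ on~$V$. Otherwise $g$ factors through a different coordinate, so $\varphi$ is constant on~$U$. By the note above, $\tau$ then agrees on $V$ with a constant labelling in~$G$. It follows that each $\tau\circ\iota_a$ satisfies the hypothesis of~3) for the box cover chosen for~$a$. By induction all the $\tau\circ\iota_a$ lie in~$G$, and hence so does $\tau\circ c$.
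\end{proof}

\subsection{The topos}
Define a site as follows. An object is a pair $(\theta,U)$, where $\theta$ is a pasting scheme and $U\subseteq D(\theta)$. A morphism $(\theta,U)\to(\theta',U')$ is a function $U\to U'$ which is the restriction of a substitution $D(\theta)\to D(\theta')$. For each substitution $f:D(\theta)\to D(\theta')$, the subsets
\[
U\cap f^{-1}(\im\iota_a),\qquad a\in\theta',
\]
form a cover of $(\theta,U)$. These covers are stable under pullback. Let $\cE$ be the topos of sheaves. It does not depend on~$C$.

Let $Y$ be a set. Suppose given, for each~$\theta$, a set $\cF(\theta)$ of functions $D(\theta)\to Y$, closed under precomposition with substitutions. Say that a function $U\to Y$ is \emph{locally in}~$\cF$ if there are finitely many substitutions $f_i$ out of $D(\theta)$ such that, on each set
\[
\textstyle U\cap\bigcap_if_i^{-1}(\im\iota_{a_i}),
\]
it agrees with an element of $\cF(\theta)$. These functions form a sheaf. Indeed, a matching family glues to a unique function, and since covers are finite, only finitely many substitutions are involved.

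Take $Y=D(\theta')$ and let $\cF$ consist of the substitutions into~$\theta'$. We write $\bD(\theta')$ for the resulting sheaf, and $\bD_n$ for $\bD([n])$. It is the sheafification of the presheaf represented by $(\theta',D(\theta'))$, and it is functorial in substitutions.

\begin{lemma}
\label{lem:sums}
The sheaves $\bD_n$ form a cocategory in~$\cE$, which is pointed if $D_0$ is a singleton.
\end{lemma}
\begin{proof}
We must show that $\bD$ preserves the pushouts $\theta'=\theta''\sqcup_{[j]}[i]$ from which pasting schemes are built. There is a substitution collapsing a disk onto any of its faces, which sends the higher cells to identities. Applying it disk by disk, we see that each of the inclusions of $\theta''$, $[i]$ and $[j]$ in~$\theta'$ has a retraction given by a substitution.

So $\bD(\theta'')$, $\bD_i$ and $\bD_j$ are subsheaves of $\bD(\theta')$, and a section belongs to one of them exactly when its values lie in the corresponding subset of $D(\theta')$. The third is therefore the intersection of the first two. Their union is $\bD(\theta')$, since every section lands locally in a single cell. In a topos, a union is the pushout over the intersection.

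The equations of a cocategory hold because they hold for~$D$. Finally, every pasting scheme has a substitution to~$[0]$, so $\bD_0$ is terminal when $D_0$ is a singleton.
\end{proof}

\begin{theorem}
\label{thm:real}
There is a model of $\dtt$ in which every weak $\omega$-category~$C$ admits a trivial fibration $N_\bD(X)\to C$ for some closed type~$X$. There is a model of $\dtt_1$ in which the same holds for every $C$ that is unital on objects.
\end{theorem}
\begin{proof}
Take the topos $\cE$, with $D_0$ of cardinality two in the first case and one in the second. Let $\cF(\theta)$ consist of the functions $D(\theta)\to S$ given by labellings in~$G$, and let $X$ be the sheaf of functions locally in~$\cF$. Then $\Hom(\bD_n,X)$ is the set of functions $D_n\to S$ which are locally in~$\cF$. By Lemma~\ref{lem:refine} and Proposition~\ref{prop:glue}, this set is~$G_n$. Faces and coherences act by precomposition, so $N_\bD(X)=G$. Lemma~\ref{lem:G} concludes.
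\end{proof}

\noindent
The hypothesis in the pointed case is necessary, since being unital on objects passes to the target of a trivial fibration.

\begin{theorem}
\label{thm:cons}
Let $\Gamma\vdash A$ be a type of $\catt$ and let $X$ be a type variable.
\begin{enumerate}
\item If $A_X$ is inhabited in the context $\Gamma_X$ in $\dtt$, then $A$ is inhabited in $\Gamma$ in $\catt$.
\item If two terms $\Gamma\vdash u,v:A$ have equal translations in $\dtt$, then $u=v$.
\end{enumerate}
The same holds for $\dtt_1$ and $\catt_1$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:real} to $C=F(\Gamma)$, and interpret the type variable by the resulting sheaf~$X$. Since $q:N_\bD(X)\to F(\Gamma)$ is a trivial fibration, we can lift the variables of~$\Gamma$ one after another. This gives a global element $\gamma$ of~$\Gamma_X$. Since $q$ is a morphism, $q(u_X[\gamma])=u$ for every term $u$ in~$\Gamma$, which proves~2). An inhabitant of~$A_X$, evaluated at~$\gamma$, is a cell of $N_\bD(X)$ whose image under $q$ has type~$A$. This proves~1).

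In the pointed case, take for $C$ the terms of $\catt_1$ in~$\Gamma$ up to equality. They form a weak $\omega$-category which is unital on objects.
\end{proof}

\section{A model containing all $(\infty,\infty)$-categories}
\label{sec:cell}
The previous model was designed to have few maps. We now construct one whose function types are the expected functor categories. We again define each globe as a product, but approximate it by finite products in order to control its homotopy type.

\subsection{Cellular spaces}
Let $\Theta$ be the category of free strict $\omega$-categories on pasting schemes, and let $\cP$ be the category of simplicial presheaves on~$\Theta$. We call its objects \emph{cellular spaces}. Write $O_n$ for the representable globes, so that $O_0=1$ and the maps $\partial O_n\to O_n$ are monomorphisms. Write $\bar\theta$ for the representable associated with a pasting scheme~$\theta$.

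We give $\cP$ Rezk's model structure, obtained by localizing the injective one at the Segal and completeness maps~\cite{rezk}. Its fibrant objects are the $(\infty,\infty)$-categories, see also~\cite{loubaton}. We use the following facts.
\begin{enumerate}
\item The model structure is combinatorial and cartesian, and its cofibrations are the monomorphisms. In particular, finite products of weak equivalences are weak equivalences.
\item The presheaf $\bar\theta$ is fibrant, and $O(\theta)\to\bar\theta$ is a weak equivalence.
\item If $Z\to W$ is a weak equivalence and $W$ is fibrant, then every component of the space of objects of~$W$ contains an object from~$Z$.
\end{enumerate}
Rezk proves cartesianness for each truncation~$\Theta_n$. This implies it for~$\Theta$. It only has to be tested on the product of a representable with a localizing map, and such a product comes from some~$\Theta_n$. Extension of presheaves from $\Theta_n$ to $\Theta$ is restriction along truncation, so it preserves products, and it also preserves weak equivalences. For~3), the full subcategory of $W$ on the components reached by~$Z$ is fibrant. Its inclusion therefore has a section up to homotopy, so it is all of~$W$.

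Let $\cA$ be the category of \emph{algebraically fibrant} cellular spaces: objects of~$\cP$ with chosen fillers for the generating trivial cofibrations, and maps preserving these choices. By a theorem of Nikolaus~\cite{nikolaus}, the forgetful functor $U:\cA\to\cP$ has a left adjoint~$T$ whose unit is a weak equivalence. Moreover, $\cA$ has a cofibrantly generated model structure whose weak equivalences and fibrations are detected by~$U$. All its objects are fibrant, and the adjunction is a Quillen equivalence. Thus a map $TY\to W$ is a weak equivalence exactly when its transpose $Y\to UW$ is.

\subsection{The underlying weak $\omega$-category}
We follow Grothendieck's construction of fundamental $\omega$-groupoids~\cite{grothendieck,ara}. Put $\delta_n=TO_n$. The maps $\partial\delta_n\to\delta_n$ are cofibrations.

\begin{lemma}
The coglobular object $\delta$ extends to a cocategory in~$\cA$.
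\end{lemma}
\begin{proof}
Since $\bar\theta$ is fibrant and discrete, maps into it extend uniquely along weak equivalences. In particular, $O(\theta)\to\bar\theta$ extends to a map $\pi_\theta:U\delta(\theta)\to\bar\theta$. This is a weak equivalence between fibrant objects with a discrete target, and hence a trivial fibration.

By induction on dimension, we choose $c:\delta_n\to\delta(\theta_c)$ so that its image under $\pi_{\theta_c}$ is the strict composite of~$c$. If this holds in lower dimensions, uniqueness of extensions shows that $\pi_\theta$ sends the realization of each lower-dimensional term to its strict composite. This applies to $\src c$ and $\tgt c$, so the required lift along $\pi_{\theta_c}$ exists.
\end{proof}

\begin{definition}
The \emph{underlying weak $\omega$-category} of a cellular space~$Z$ is $\Omega(Z)=N_\delta(TZ)$.
\end{definition}

\noindent
Its cells are those of the $(\infty,\infty)$-category $UTZ$ presented by~$Z$, and its operations are chosen composites there. A weak equivalence $Z\to Z'$ makes $\Omega(Z)$ and $\Omega(Z')$ equivalent. Indeed, $TZ$ and $TZ'$ are then joined by a span of trivial fibrations, and $N_\delta$ preserves trivial fibrations.

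\subsection{Globes as inverse systems}
We construct a cocategory $D$ of pro-objects of~$\cP$, so that
\[
N_D(Z)_n=\colim_\kappa\Hom(D^\kappa_n,Z).
\]
This resembles Kan's functor $\mathrm{Ex}^\infty$~\cite{kan}, with products taking the place of subdivisions.

\begin{proposition}
\label{prop:pro}
There is a pointed cocategory $D=(D^\kappa)_\kappa$ of pro-objects of~$\cP$ such that each $\partial D_n^\kappa\to D_n^\kappa$ is a monomorphism and, for every cellular space~$Z$, the weak $\omega$-category $N_D(Z)$ is equivalent to $\Omega(Z)$.
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{Delays and indices}
We assign to each coherence a positive integer $\ell(c)$, its \emph{delay}. A cell of a pasting scheme has delay~$0$, and $c[\sigma]$ has delay $\ell(c)$ plus the largest delay of the terms~$\sigma_a$. Enumerate the coherences so that each comes after those occurring in its source and target. We can then choose $\ell$ to be injective, with $\ell(c)$ at least the delays of $\src c$ and $\tgt c$.

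An \emph{index} is a pair $\kappa=(k,J)$ of a natural number~$k$ and a finite set $J$ of \emph{demands}. Demands will be defined below, dimension by dimension. Indices are ordered componentwise and form a directed set, which lies in a larger universe than the objects of~$\cP$. For $m\leq k$ we write $\kappa-m=(k-m,J)$.

\subsubsection{The data}
We construct inverse systems of coglobular objects $D^\kappa$ in~$\cP$ and $H^\kappa$ in~$\cA$, with natural maps
\[
TD^\kappa\xrightarrow{\ \lambda\ }H^\kappa\xleftarrow{\ \mu\ }\delta.
\]
For each coherence $c$ of dimension $n$, and each $\kappa$ with $\ell(c)\leq k$, we also construct maps
\[
c:D^\kappa_n\to D^{\kappa-\ell(c)}(\theta_c),\qquad
c:H^\kappa_n\to H^{\kappa-\ell(c)}(\theta_c).
\]
They will be natural in~$\kappa$ and commute with $\lambda$ and~$\mu$. Using these and the transition maps, a term over~$\theta$ of delay at most~$m$ is realized by a map $D_n^\kappa\to D^{\kappa-m}(\theta)$, and likewise for~$H$. The condition on $\ell$ ensures that the faces of a term have delay no greater than that of the term. We require:
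\begin{itemize}
\item[(a)] the faces of $c$ are the realizations of $\src c$ and $\tgt c$;
\item[(b)] $\partial D^\kappa_n\to D^\kappa_n$ is a monomorphism;
\item[(c)] $TD^\kappa_n\sqcup_{T\partial D^\kappa_n}\partial H^\kappa_n\to H^\kappa_n$ is a trivial cofibration.
\end{itemize}
By attaching cells one at a time, (c) implies that $\lambda:TD^\kappa(\theta)\to H^\kappa(\theta)$ is a trivial cofibration for every finite globular set~$\theta$. In dimension~$n$, the data will depend only on $k$ and on the demands in $J$ of dimension at most~$n$.

\subsubsection{The construction}
In dimension $0$ there are no demands. Put $D_0^\kappa=1$. Let $H_0^\kappa$ be a fixed cylinder object on $T1=\delta_0$, and let $\lambda$ and $\mu$ be its two ends.

Let $n\geq1$ and suppose that the construction is complete below dimension~$n$. A \emph{demand} of dimension $n$ is a tuple $\rho$ consisting of an index~$\kappa_\rho$ whose demands have dimension less than~$n$, a cellular space~$Y_\rho$, and maps
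\begin{align*}
\varphi_\rho&:\partial D_n^{\kappa_\rho}\to Y_\rho,\\
\psi_\rho&:\partial H_n^{\kappa_\rho}\sqcup_{\partial\delta_n}\delta_n\to TY_\rho
\end{align*}
such that $\psi_\rho\circ\lambda=T\varphi_\rho$.

We now proceed by induction on~$k$, with $\kappa=(k,J)$. Factor $\partial D^\kappa_n\to1$ functorially as a monomorphism $\partial D^\kappa_n\to E^\kappa$ followed by a trivial fibration. Put
\begin{align*}
D^\kappa_n&=E^\kappa\times\prod_\rho Y_\rho\times\prod_cD^{\kappa-\ell(c)}(\theta_c),\\
P^\kappa&=\prod_\rho TY_\rho\times\prod_cH^{\kappa-\ell(c)}(\theta_c).
\end{align*}
Here $\rho$ ranges over the demands in~$J$ of dimension~$n$ with $\kappa_\rho\leq\kappa$, and $c$ over the coherences of dimension~$n$ with $\ell(c)\leq k$. The products are finite. Their factors are already defined, because $\ell(c)>0$ and $\dim\theta_c\leq n$.

We specify four maps by their components, leaving transition maps implicit.
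\begin{itemize}
\item The map $\partial D^\kappa_n\to D^\kappa_n$ is given by the inclusion in~$E^\kappa$, the maps~$\varphi_\rho$, and the realizations of $\src c$ and $\tgt c$. It is a monomorphism, which is~(b).
\item The map $\partial H^\kappa_n\to P^\kappa$ is given by the maps~$\psi_\rho$ and the realizations of $\src c$ and $\tgt c$.
\item The map $\delta_n\to P^\kappa$ is given by the maps $\psi_\rho$ and $\mu\circ c$.
\item The map $TD^\kappa_n\to P^\kappa$ is the transpose of the product of $E^\kappa\to1$, the units $Y_\rho\to UTY_\rho$, and the transposes of the maps $\lambda$ at the arities~$\theta_c$.
\end{itemize}
The last map is a weak equivalence, since its transpose is a finite product of weak equivalences. This is where cartesianness is used.

The second map agrees with the fourth on $T\partial D^\kappa_n$ and with the third on $\partial\delta_n$. For the components~$\rho$, this is the definition of a demand. For the components~$c$, it holds because $\lambda$ and $\mu$ commute with the coherences of lower dimension. We thus obtain a map to $P^\kappa$ from
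\[
L^\kappa=TD^\kappa_n\sqcup_{T\partial D^\kappa_n}\partial H^\kappa_n\sqcup_{\partial\delta_n}\delta_n.
\]
Factor it functorially as a cofibration $L^\kappa\to H^\kappa_n$ followed by a trivial fibration $H^\kappa_n\to P^\kappa$. This defines $H^\kappa_n$, its faces, and the maps $\lambda$ and~$\mu$.

The maps~$c$ are the projections from $D^\kappa_n$, and from $H^\kappa_n$ through~$P^\kappa$. By construction they satisfy~(a) and commute with $\lambda$ and~$\mu$. For $\kappa\leq\kappa'$, the transition maps forget the extra factors and are given by earlier transition maps on the factors~$c$. On $E$ and $H$ they come from the functoriality of the factorizations. All the maps above are natural for them.

It remains to check~(c). Write $L'$ for its domain. The map $L'\to L^\kappa$ is a pushout of $\partial\delta_n\to\delta_n$, so $L'\to H^\kappa_n$ is a cofibration. The map $TD^\kappa_n\to L'$ is a pushout of the trivial cofibration $T\partial D^\kappa_n\to\partial H^\kappa_n$. The maps from $TD^\kappa_n$ and from $H^\kappa_n$ to $P^\kappa$ are weak equivalences. By two-out-of-three, so is $L'\to H^\kappa_n$.

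\subsubsection{The comparison}
Finite colimits of inverse systems are computed levelwise in the category of pro-objects~\cite[Appendix]{am}. So $D$ and $H$ are cocategories of pro-objects, and $\lambda$ and $\mu$ are morphisms of cocategories. For a cellular space~$Z$, form the pullback of weak $\omega$-categories
\[
M=N_D(Z)\times_{N_D(UTZ)}N_H(TZ),
\]
along the maps induced by the unit and by~$\lambda$.

A lifting problem for $N_H(TZ)\to N_D(UTZ)$ is represented, at some index, by a map from the domain of~(c) to~$TZ$. It has a solution because $TZ$ is fibrant. So this morphism is a trivial fibration, and so is its pullback $M\to N_D(Z)$.

Now consider the morphism $M\to\Omega(Z)$ induced by~$\mu$. An object of $M$ is an object of~$Z$ together with a homotopy from it to an object of~$TZ$. By fact~3), the morphism is surjective on objects. Next, take a parallel pair of $(n-1)$-cells of~$M$ and a cell of $\Omega(Z)$ between their images. The pair is represented at some index, and we may assume that the demands of this index have dimension less than~$n$. These data are exactly a demand~$\rho$ with $Y_\rho=Z$. Let $\kappa$ be obtained by adding $\rho$ to~$\kappa_\rho$. The projections $D^\kappa_n\to Z$ and $H^\kappa_n\to TZ$ at $\rho$ form a cell of~$M$ with the required boundary and image.

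Hence $M\to\Omega(Z)$ is also a trivial fibration. This proves Proposition~\ref{prop:pro}.\hfill$\square$

\subsection{The topos}
\begin{theorem}
\label{thm:cell}
There is a model of $\dtt_1$ in a Grothendieck topos~$\cE'$, with cocategory~$D$, and a full embedding $j:\cP\to\cE'$ such that:
\begin{enumerate}
\item $j$ preserves finite limits and dependent sums and products;
\item for every cellular space~$Z$, the weak $\omega$-category $N_D(jZ)$ of the type $jZ$ is equivalent to $\Omega(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the category of pro-objects of~$\cP$ indexed in a universe which contains the indices above. We regard it as a small category in a larger universe. Finite limits and colimits of level diagrams are computed levelwise, and every morphism becomes a level morphism after reindexing~\cite[Appendix]{am}.

Declare a pair $A\to V\leftarrow B$ to be a cover if it is isomorphic to a level pair of subobjects with $A^\kappa\cup B^\kappa=V^\kappa$. Covers are stable under pullback, since unions are stable in~$\cP$. For such a cover, $V$ is the pushout of $A$ and $B$ over $A\cap B$, so representable presheaves are sheaves. Let $\cE'$ be the topos of sheaves. The Yoneda embedding into $\cE'$ is full and faithful, and it preserves finite limits and these unions.

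Let $D$ be the cocategory of Proposition~\ref{prop:pro}. Its boundary maps are levelwise monomorphisms, so the pushouts which build $D(\theta)$ are unions of this kind. Hence $D$ remains a pointed cocategory in~$\cE'$, and Proposition~\ref{prop:sound} gives a model. Let $jZ$ be the sheaf represented by the constant pro-object~$Z$. Then 2) is Proposition~\ref{prop:pro}.

The functor $j$ is full and faithful and preserves finite limits. It preserves dependent sums, which are composites. For products, take $f:B\to A$ and $Y\to B$ in~$\cP$, and a pro-object $V$ over~$A$. Then
\begin{align*}
\Hom_A(V,\Pi_fY)&=\colim_\kappa\Hom_A(V^\kappa,\Pi_fY)\\
&=\colim_\kappa\Hom_B(V^\kappa\times_AB,Y)\\
&=\Hom_B(V\times_AB,Y).
\end{align*}
Since representables generate~$\cE'$, the sheaf $j(\Pi_fY)$ is the dependent product of $jY$ along~$jf$.
\end{proof}

\begin{corollary}
Let $Y\to B$ be a fibration between $(\infty,\infty)$-categories, seen through $j$ as a family of types $Y(b)$. Then $\sum_{b:B}Y(b)$ is equivalent to the underlying weak $\omega$-category of~$Y$, and $\prod_{b:B}Y(b)$ to that of the $(\infty,\infty)$-category of sections. In particular, for $(\infty,\infty)$-categories $B$ and~$Z$, the type $jB\to jZ$ is equivalent to the underlying weak $\omega$-category of the functor category~$Z^B$.
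\end{corollary}
\begin{proof}
In~$\cP$, the sum is~$Y$ and the product is the fiber of $Y^B\to B^B$ over the identity. This map is a fibration between fibrant objects, since the model structure is cartesian. So the fiber is the $(\infty,\infty)$-category of sections. Apply Theorem~\ref{thm:cell}.
\end{proof}

\begin{example}
The theorem does not assume that $Z$ is fibrant. Let $Z$ be the interval $O_1$ with its endpoints identified. As a presheaf it has a single non-degenerate arrow, which cannot be composed with itself. It presents the monoid of natural numbers, so the type $jZ$ is equivalent to this monoid seen as a category with one object.
\end{example}

\section{Conclusion and future work}
\label{sec:concl}
Dependent sums and products can be added conservatively to $\catt$, in such a way that every type is a weak $\omega$-category. One model realizes all weak $\omega$-categories. Another gives the new type formers their intended meaning on $(\infty,\infty)$-categories. Both constructions use the absence of associativity and unit equations, and Proposition~\ref{prop:collapse} shows that this is necessary.

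We have worked with an extensional theory, so type checking is not addressed. An implementation would need an intensional presentation with extension types and a normalization theorem. It would also be natural to add univalent universes, and to single out a class of covariant families with a directed induction principle. Finally, we have not compared $\catt_1$ with $\catt$ here. The equations of $\catt_1$ are a small part of those of the strictly unital theory~\cite{su}.

\end{document}
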